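\documentclass[11pt,a4paper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\def\hf{\mathcal{F}}
\def\hg{\mathcal{G}}
\def\hh{\mathcal{H}}
\def\ha{\mathcal{A}}
\def\hc{\mathcal{C}}
\def\he{\mathcal{E}}
\def\hM{\mathcal{M}}
\def\hu{\mathcal{U}}
\def\hw{\mathcal{W}}

\begin{document}
\title{\bf\Large The Size of Resilient Hypergraphs and a Bound of Lov\'asz}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A family of $k$-sets is called $(k-1)$-resilient if no deletion of at most $k-1$ vertices lowers its matching number. Let $m(k,s)$ be the largest size of such a family with matching number $s$. Lov\'asz proved in 1975 that $m(k,s)\leq (ks)^k$. We show that $m(k,s)\geq (cks)^k$ for all $k$ and $s$, where $c>0$ is an absolute constant. This determines the order of $m(k,s)^{1/k}$ in the whole range, and it shows that for large $k$ the complete $k$-graph is not extremal for any $s$. We also prove that $m(k,s)\leq \left(2^{-k/4}+\frac{k+8}{3s}\right)(ks)^k$, which improves the bound of Lov\'asz by a factor exponential in $k$ when $s$ is large.
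\end{abstract}

\section{Introduction}

Let $k\geq 2$ and $s\geq 1$ be integers. We write $[n]=\{1,\ldots,n\}$, and $\binom{X}{k}$ stands for the family of $k$-subsets of a set $X$. All families are finite, their members are called {\it edges}, and the ground set is not prescribed. A family of $k$-sets is a {\it $k$-graph}. A {\it matching} is a collection of pairwise disjoint edges, and $\nu(\hf)$ is the largest size of a matching in $\hf$. A {\it cover} of $\hf$ is a set meeting every edge, and $\tau(\hf)$ is the smallest size of a cover.

A $k$-graph $\hf$ is {\it $t$-resilient} if every set of at most $t$ vertices is avoided by some matching of size $\nu(\hf)$ (see \cite{F18,FW25}). An edge meets every maximum matching, so $t=k-1$ is the strongest possible requirement. We call $(k-1)$-resilient $k$-graphs simply {\it resilient}. Following Frankl and Wang \cite{FW25}, put
\[
m(k,s)=\max\left\{|\hf|\colon \hf \mbox{ is a resilient $k$-graph},\ \nu(\hf)=s\right\}.
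\]

For $s=1$ the resilient $k$-graphs are the intersecting $k$-graphs with $\tau=k$, and estimating $m(k,1)$ is a classical problem.

\vspace{6pt}
{\noindent\bf Erd\H{o}s-Lov\'asz Theorem} (\cite{EL}){\bf.} For every $k\geq 2$,
\begin{align}\label{ineq-el}
\lfloor (e-1)k!\rfloor\leq m(k,1)\leq k^k.
\end{align}

{\noindent\bf Remark.} Frankl, Ota and Tokushige \cite{FOT} raised the lower bound to about $(k/2)^k$. The recent construction of Frankl, Wang, Yang and Zhang \cite{FWYZ} and the upper bound of Zakharov \cite{Z} together give $m(k,1)=k^k\exp(-k^{1/2+o(1)})$.

\vspace{6pt}
Lov\'asz extended the upper bound to every matching number.

\vspace{6pt}
{\noindent\bf Lov\'asz's Theorem} (\cite{L75}){\bf.} For all $k$ and $s$,
\begin{align}\label{ineq-lovasz}
m(k,s)\leq (ks)^k.
\end{align}

As recorded in \cite{FW25}, this has remained the best general upper bound. There are two natural sources of lower bounds.

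\begin{example}\label{ex}
The complete $k$-graph on $ks+k-1$ vertices is resilient and has matching number $s$. The same holds for the union of $s$ vertex-disjoint intersecting $k$-graphs with $\tau=k$. Hence
\begin{align}\label{ineq-ex}
m(k,s)\geq \max\left\{\binom{ks+k-1}{k},\ s\cdot m(k,1)\right\}.
\end{align}
\end{example}

For fixed $k$ and large $s$ the complete $k$-graph is by far the larger of the two. It is extremal for $k=2$. Frankl and Wang \cite{FW25} conjectured that it is extremal for $k=3$ as well. They proved this for $s=2$ and showed that $m(3,s)\leq \frac{73}{6}s^3+50$ for $s\geq 3$.

For general $k$ the two bounds are far apart. The $k$-th root of the right-hand side of \eqref{ineq-ex} is $O(k+s)$, whereas \eqref{ineq-lovasz} gives $ks$. Our main result shows that the latter is the true order of $m(k,s)^{1/k}$.

\begin{thm}\label{thm-main}
There is an absolute constant $c>0$ such that for all $k\geq 2$ and $s\geq 1$,
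\begin{align}\label{ineq-main}
m(k,s)\geq (cks)^k.
\end{align}
Consequently $m(k,s)^{1/k}=\Theta(ks)$, uniformly in $k$ and $s$.
\end{thm}

Since $\binom{ks+k-1}{k}\leq (2es)^k$, the complete $k$-graph falls short of $m(k,s)$ by a factor of at least $(ck/2e)^k$. So for large $k$ the analogue of the conjecture of Frankl and Wang fails for every $s$, however large.

By the remark above, $m(k,1)^{1/k}=(1-o(1))k$. Our second result shows that for large $s$ the constant in front of $ks$ is no longer $1$.

\begin{thm}\label{thm-upper}
For all $k\geq 3$ and $s\geq 1$,
\begin{align}\label{ineq-upper}
m(k,s)\leq \left(2^{-k/4}+\frac{k+8}{3s}\right)(ks)^k.
\end{align}
\end{thm}

We have not optimized $c$ or $2^{-1/4}$, and we do not determine the best constant.

The bound $(ks)^k$ holds under a weaker assumption than resilience. A family $\hf$ of non-empty sets is {\it $\nu$-critical} if for every $F\in\hf$ and $v\in F$ some maximum matching avoids $F\setminus\{v\}$. For $|F|\geq 2$ this says that replacing $F$ by $F\setminus \{v\}$ increases the matching number. For this wider class we show that the bound is sharp up to a polynomial factor. In particular, Theorem \ref{thm-upper} does not extend to it.

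\begin{prop}\label{prop-critical}
For all sufficiently large $k$ and all $s\geq 1$ there is a $\nu$-critical family $\hf$ of sets of size at most $k$ with $\nu(\hf)=s$ and $|\hf|\geq k^{-4}(ks)^k$.
\end{prop}

Our starting point is the weighted branching process that Frankl and Wang \cite{FW22} used to bound the basis of a pair of cross $t$-intersecting families; branching of this kind goes back to \cite{EL}. Here the cross-intersecting pair consists of $\hf$ and the vertex sets of its maximum matchings, a pair also considered in \cite{FW25}. As in \cite{FW22}, a saving comes from a careful choice of the sets on which one branches. To prove Theorem \ref{thm-upper} we let two disjoint sets branch on the same matching.

For Theorem \ref{thm-main} we build a $k$-graph in which most stages of the process have $\Omega(ks)$ useful branches. As in \cite{EL,FOT}, the edges that we count are transversals of disjoint sets. In those constructions each of these sets lies inside an edge. Here it has to be spread over many edges of a matching. The new difficulty is to force these edges to choose the same set without losing resilience.

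We use the notation
\[
\hf(T)=\{F\setminus T\colon T\subset F\in \hf\},\qquad V(\hf)=\bigcup_{F\in\hf}F.
\]
For families $\hf,\hg$ on disjoint vertex sets, let $\hf\vee\hg=\{F\cup G\colon F\in\hf,\ G\in\hg\}$. A set is a cover of $\hf\vee \hg$ if and only if it is a cover of $\hf$ or of $\hg$.

Section 2 contains three lemmas. Theorem \ref{thm-upper} is proved in Section 3. In Section 4 we prove Proposition \ref{prop-critical}, which also serves as a simple model for the main construction. That construction is given in Section 5, and Theorem \ref{thm-main} is deduced from it in Section 6.

\section{Some auxiliary results}

In this section we collect the tools needed later. The first is the degree version of Lov\'asz's Theorem. We include a proof in the weighted form of \cite{FW22}.

\begin{lem}\label{lem-branch}
Let $\hf$ be a $\nu$-critical family of sets of size at most $k$ with $\nu(\hf)=s$. Then for every set $T$ with $|T|\leq k$,
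\begin{align}\label{ineq-degree}
|\hf(T)|\leq (ks)^{k-|T|}.
\end{align}
In particular, this holds for resilient $k$-graphs.
\end{lem}

\begin{proof}
We maintain a list of weighted sets, starting with $T$ of weight $1$. Suppose that a listed set $S$ is a proper subset of an edge. Choose a maximum matching avoiding $S$ and let $R$ be its vertex set. Replace $S$ by the sets $S\cup\{v\}$, $v\in R$, and divide its weight equally among them. The total weight stays $1$. The process stops because only sets of size less than $k$ are replaced.

Let $T\subset F\in\hf$. Every chosen $R$ meets $F$, so at all times some listed set is contained in $F$. At the end this set equals $F$. As $|R|\leq ks$ at each step, its weight is at least $(ks)^{-(k-|T|)}$. Summing over $F$ gives \eqref{ineq-degree}.
\end{proof}

The next lemma will force many edges to make the same choice. For $x\in\mathbb{Z}_q$ and $\varepsilon\in\{0,1\}^g$ define
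\[
Y(x,\varepsilon)=\left\{(x+\varepsilon(t),\,t)\colon t\in[g]\right\}\subset \mathbb{Z}_q\times[g].
\]

\begin{lem}\label{lem-cycle}
Let a vector $\delta_x\in\{0,1\}^g$ be given for each $x\in\mathbb{Z}_q$.
\begin{itemize}
\item[(i)] If all the $\delta_x$ are equal, then the sets $Y(x,\delta_x)$ partition $\mathbb{Z}_q\times[g]$.
\item[(ii)] If two of the $\delta_x$ differ in $w$ coordinates, then $\left|\bigcup_x Y(x,\delta_x)\right|\leq qg-w$.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) is clear. For (ii), let $t$ be one of the $w$ coordinates. The cyclic sequence $(\delta_x(t))_{x\in\mathbb{Z}_q}$ is not constant, so $\delta_x(t)=1$ and $\delta_{x+1}(t)=0$ for some $x$. Then $Y(x,\delta_x)$ and $Y(x+1,\delta_{x+1})$ share the element $(x+1,t)$. Hence the union has at most $q-1$ elements in $\mathbb{Z}_q\times\{t\}$.
\end{proof}

Finally we describe the building block of the main construction. Let $m,u,h$ be positive integers. Take pairwise disjoint sets $B_1,\ldots,B_m,U,W$ with
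\[
|B_i|=h+u-1,\qquad |U|=2um-1,\qquad |W|=2h-1,
\]
and fix an $h$-subset $P_i\subset B_i$ for each $i$. Put
\[
\he=\bigcup_{i\in[m]}\binom{B_i}{h},\qquad \hu=\binom{U}{um},\qquad \hw=\binom{W}{h},
\]
and let $\hc$ consist of the $um$-sets having exactly $u$ vertices in every $B_i$. The {\it cell} with parameters $m,u,h$ is the $(h+um)$-graph
\[
\hg=(\he\vee\hu)\cup(\hu\vee\hw)\cup(\hw\vee\hc).
\]
For $G\in\hg$ and $i\in[m]$, the {\it price} of $G$ in {\it color} $i$ is
\[
\pi_i(G)=m\cdot\min\{u,|P_i\setminus G|\}.
\]

\begin{lem}\label{lem-cell}
The cell $\hg$ has the following properties.
\begin{itemize}
\item[(i)] $\hg$ is intersecting and $\tau(\hg)=h+um$.
\item[(ii)] If $T$ is not a cover of $\hg$, then there are $G_1,\ldots,G_m\in\hg$, all disjoint from $T$, such that
\[
\frac1m\sum_{i\in[m]}\pi_i(G_i)\leq |T\cap V(\hg)|.
\]
\end{itemize}
\end{lem}

\begin{proof}
(i) Both $\hu$ and $\hw$ are intersecting. Since $h+u>|B_i|$, every member of $\he$ meets every member of $\hc$. So $\hg$ is intersecting, and $\tau(\hg)\leq h+um$. Next, note that
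\[
\tau(\hu)=\tau(\he)=um,\qquad \tau(\hw)=\tau(\hc)=h.
\]
A cover of $\hg$ covers $\hu$ or $\hw$. If it does not cover $\hw$ then it covers $\hc$, and if it does not cover $\hu$ then it covers $\he$. Thus it covers both families in one of the pairs $(\hu,\hw)$, $(\hu,\hc)$, $(\hw,\he)$. The two families of a pair have disjoint vertex sets, so the cover has at least $h+um$ elements.

(ii) It suffices to find for each $i$ an edge $G_i$ disjoint from $T$ with
\begin{align}\label{ineq-price}
\pi_i(G_i)\leq m|T\cap B_i|+|T\cap U|.
\end{align}
Every price is at most $um$. So if $|T\cap B_i|\geq u$ or $|T\cap U|\geq um$, then any edge disjoint from $T$ will do. Otherwise $|B_i\setminus T|\geq h$ and $|U\setminus T|\geq um$. Let $G_i$ be the union of an $h$-subset of $B_i\setminus T$ containing $P_i\setminus T$ and a $um$-subset of $U\setminus T$. Then $|P_i\setminus G_i|\leq |T\cap B_i|$, which gives \eqref{ineq-price}.
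\end{proof}

\section{Branching from two disjoint sets}

In this section we prove Theorem \ref{thm-upper}. Let $\hf$ be a resilient $k$-graph with $\nu(\hf)=s$ and $k\geq 3$. Set
\[
N=ks,\qquad D=\left\lfloor\frac{k-1}{2}\right\rfloor,\qquad \theta=\frac{1}{\sqrt2},\qquad \eta=\frac{k+8}{3s}.
\]
Note that $D+2\leq k$. For $0\leq d\leq D+2$ let $\beta_d=\theta^{D+1-d}+\eta$, and call a $d$-set $T$ {\it rich} if $|\hf(T)|>\beta_dN^{k-d}$. By \eqref{ineq-degree} there are no rich sets of size $D+1$ or $D+2$.

\begin{lem}\label{lem-two}
Let $0\leq d\leq D$ and let $Z$ be a set of at most $k^2/8$ vertices meeting all rich sets of sizes $d+1$ and $d+2$. Let $T_1,T_2$ be $d$-sets such that $T_1,T_2,Z$ are pairwise disjoint; for $d=0$ this means $T_1=T_2=\emptyset$. Then at least one of $T_1,T_2$ is not rich.
\end{lem}

\begin{proof}
Since $2d\leq k-1$, there is a matching $\hM$ of size $s$ avoiding $T_1\cup T_2$. Put $R=V(\hM)$, so that $|R|=N$. For $i=1,2$ let $A_i$ be the set of those $v\in R$ for which more than $kN^{k-d-2}$ edges $F$ satisfy $T_i\subset F$ and $F\cap R=\{v\}$. If $v\in A_i$ and $Q$ is a set of at most $k$ vertices outside $T_i\cup\{v\}$, then by \eqref{ineq-degree} one of these edges avoids $Q$.

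The following exchange argument is standard for $d=0$ (cf. \cite{FW25}).

\begin{claim}\label{claim-half}
$|A_1|+|A_2|\leq N$.
\end{claim}

\begin{proof}
Suppose that an edge $E\in\hM$ contains distinct vertices $v_1\in A_1$ and $v_2\in A_2$. Choose an edge $F_1\supset T_1$ with $F_1\cap R=\{v_1\}$ that avoids $T_2$. Then $F_1$ is disjoint from $T_2\cup\{v_2\}$, so we can choose an edge $F_2\supset T_2$ with $F_2\cap R=\{v_2\}$ that avoids $F_1$. Replacing $E$ by $F_1$ and $F_2$ gives a matching of size $s+1$, a contradiction.

Hence for each $E\in\hM$, either one of $A_1\cap E$, $A_2\cap E$ is empty or both are the same singleton. In either case $|A_1\cap E|+|A_2\cap E|\leq k$. Now sum over $E$.
\end{proof}

By Claim \ref{claim-half} and symmetry we may assume that $|A_1|=xN$ with $0\leq x\leq 1/2$. Every edge $F\supset T_1$ meets $R$, so it is of at least one of the following four kinds.
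\begin{itemize}
\item[(a)] $F$ meets $Z$. By \eqref{ineq-degree} there are at most $\frac{k^2}{8}N^{k-d-1}$ such edges.
\item[(b)] $F\cap R$ is a single vertex outside $A_1$. There are at most $kN^{k-d-1}$ such edges.
\item[(c)] $F$ contains a vertex $v\in A_1\setminus Z$. As $T_1\cup\{v\}$ avoids $Z$, it is not rich. So there are at most $x\beta_{d+1}N^{k-d}$ such edges.
\item[(d)] $F$ contains two vertices of $R\setminus(A_1\cup Z)$. For the same reason there are at most $\frac{(1-x)^2}{2}\beta_{d+2}N^{k-d}$ such edges.
\end{itemize}
Since $(k^2/8+k)/N=3\eta/8$, we obtain
\[
\frac{|\hf(T_1)|}{N^{k-d}}\leq \frac{3\eta}{8}+\theta^{D-1-d}\left(x\theta+\frac{(1-x)^2}{2}\right)+\eta\left(x+\frac{(1-x)^2}{2}\right).
\]
For $0\leq x\leq 1/2$ we have
\[
x\theta+\frac{(1-x)^2}{2}=\frac12-x\left(1-\theta-\frac x2\right)\leq\theta^2,\qquad x+\frac{(1-x)^2}{2}=\frac{1+x^2}{2}\leq\frac58.
\]
Therefore $|\hf(T_1)|\leq\beta_dN^{k-d}$, that is, $T_1$ is not rich.
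\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-upper}]
Start with $Z=\emptyset$. For $d=D,D-1,\ldots,1$ in turn, if some rich $d$-set is disjoint from $Z$, add the vertices of one such set to $Z$. Throughout, $|Z|\leq D(D+1)/2\leq k^2/8$. By Lemma \ref{lem-two} and downward induction, after step $d$ the set $Z$ meets all rich sets of size at least $d$. Now Lemma \ref{lem-two} with $d=0$ shows that $\emptyset$ is not rich. Thus $|\hf|\leq(\theta^{D+1}+\eta)N^k$, and \eqref{ineq-upper} follows from $D+1\geq k/2$.
\end{proof}

\section{Critical families with many edges}

In this section we show that for $\nu$-critical families the branching process loses only a polynomial factor.

\begin{proof}[Proof of Proposition \ref{prop-critical}]
Let
\[
g=\lceil\log_2k\rceil+1,\qquad h=k-g\geq 2,\qquad p=\lfloor s/k\rfloor,\qquad q=s-p\geq 1.
\]
Fix distinct vectors $\varepsilon_1,\ldots,\varepsilon_{k-1}\in\{0,1\}^g$ with first coordinate $0$. Take pairwise disjoint sets $X$, $X'$, $\mathbb{Z}_q\times[g]$ and $P_{x,i}$ ($x\in\mathbb{Z}_q$, $i\in[k-1]$), where $|X|=p+1$, $|X'|=p$ and $|P_{x,i}|=h$. Put $V_i=\bigcup_xP_{x,i}$. Let $\hf_0$ consist of
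\begin{itemize}
\item all pairs with one vertex in $X$ and one in $X'$;
\item the {\it ring edges} $E_{x,i}=Y(x,\varepsilon_i)\cup P_{x,i}$;
\item the {\it transversal edges}, formed by one vertex from each of $X,V_1,\ldots,V_{k-1}$.
\end{itemize}

Ring edges with the same $x$ share the vertex $(x,1)$, so a matching contains at most $q$ ring edges. Suppose that it contains exactly $q$. By Lemma \ref{lem-cycle} (ii) they have the same index $i$, so their union contains $V_i$. Then the matching has no transversal edge and at most $p$ pairs. If it contains at most $q-1$ ring edges, then it has at most $|X|=p+1$ other edges. Hence $\nu(\hf_0)\leq s$.

Let $F$ be a transversal edge and $v\in F$. We exhibit a matching of size $s$ avoiding $F\setminus\{v\}$. Begin with $p$ disjoint pairs avoiding $F\cap X$. If $v\in V_i$, add all $E_{x,i}$, $x\in\mathbb{Z}_q$. If $v\in X$, let $P_{y,1}$ contain $F\cap V_1$. Add all $E_{x,1}$ with $x\neq y$ and a transversal edge that meets $P_{y,1}$ and intersects $F$ exactly in $v$. Such an edge exists because $h\geq 2$.

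Now repeatedly remove a vertex from an edge of size at least two, as long as this can be done without increasing the matching number. The resulting family $\hf$ is $\nu$-critical and $\nu(\hf)=s$. The matchings found above remain matchings when their edges shrink, so no transversal edge is ever changed. Therefore
\[
|\hf|\geq (p+1)(hq)^{k-1}\geq \frac sk\left(1-\frac1k\right)^{k-1}\left(1-\frac gk\right)^{k-1}(ks)^{k-1}\geq\frac{(1-g/k)^k}{ek^2}(ks)^k.
\]
As $k\to\infty$ we have $(1-g/k)^k=(1+o(1))e^{-g}$, and $e^{-g}\geq e^{-2}k^{-3/2}$. This proves the proposition.
\end{proof}

\section{A construction of resilient $k$-graphs}

In this section we turn the idea of Section 4 into a resilient $k$-graph. The construction has a reserve $X$ with $k-1$ surplus vertices. Each deleted vertex will cost at most one vertex of the surplus, while a matching of size $s+1$ would need at least $k$ of them.

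Let $k\geq 6$. Let $g$ be the power of two with $k/6<g\leq k/3$, and put $w=g/2$. Fix vectors $\varepsilon_1,\ldots,\varepsilon_g\in\{0,1\}^g$ any two of which differ in exactly $w$ coordinates. One can take the Hadamard code, that is, the value tables of the linear functions on $\mathbb{F}_2^{\log_2g}$.

The parameters of the construction are positive integers $a$, $m_1,\ldots,m_L$, $q_1,\ldots,q_L$ and an integer $p\geq 0$ satisfying
\begin{align}\label{cond-1}
a\leq g,\qquad \max_{\ell} m_\ell\leq w,\qquad a+\sum_{\ell\in[L]}m_\ell=k,\qquad p+\sum_{\ell\in[L]}q_\ell=s.
\end{align}
Put $u_\ell=\lceil w/m_\ell\rceil$ and $h_\ell=k-g-u_\ell m_\ell$. Then
\begin{align}\label{ineq-uh}
w\leq u_\ell m_\ell\leq g,\qquad h_\ell\geq k/3.
\end{align}

The vertex set is the disjoint union of the following parts.
\begin{itemize}
\item A set $X$ with $|X|=pa+k-1$.
\item Sets $Z_1,\ldots,Z_p$, each of size $2(k-a)-1$.
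\item For each $\ell\in[L]$, the {\it $\ell$-th ring}. It consists of a copy $Y_\ell$ of $\mathbb{Z}_{q_\ell}\times[g]$ and the vertex sets of disjoint cells $\hg_{\ell,x}$, $x\in\mathbb{Z}_{q_\ell}$, with parameters $m_\ell,u_\ell,h_\ell$.
\end{itemize}
Each cell is a $(k-g)$-graph. For $i\in[m_\ell]$, write $P_{\ell,x,i}$ for the set $P_i$ of the cell $\hg_{\ell,x}$, and write $Y_{\ell,x,i}$ for the copy of $Y(x,\varepsilon_i)$ in $Y_\ell$. Put
\[
V_{\ell,i}=\bigcup_{x}P_{\ell,x,i},\qquad Y=\bigcup_\ell Y_\ell.
\]
There are $k-a$ sets $V_{\ell,i}$. They are pairwise disjoint and $|V_{\ell,i}|=h_\ell q_\ell$.

Fix a non-empty family $\ha\subset\binom{X}{a}$. The $k$-graph $\hh$ has four types of edges.
\begin{itemize}
\item {\it Ring edges}: for all $\ell$, $x$ and $i\in[m_\ell]$, the sets $G\cup S$, where $G\in\hg_{\ell,x}$ and $S$ is a $g$-subset of $X\cup Y_{\ell,x,i}$ with $|S\cap X|\geq\pi_i(G)$. We call $i$ a {\it color} of this edge.
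\item {\it Plain edges}: the unions of a $(k-a)$-subset of some $Z_j$ and an $a$-subset of $X$.
\item {\it Spare edges}: the $k$-subsets of $X\cup Y$ with at most $g$ vertices in $Y$.
\item {\it Transversal edges}: the sets formed by a member of $\ha$ and one vertex from each $V_{\ell,i}$.
\end{itemize}
Counting only the transversal edges and using \eqref{ineq-uh}, we get
\begin{align}\label{ineq-count}
|\hh|\geq|\ha|\prod_{\ell\in[L]}\left(\frac{kq_\ell}{3}\right)^{m_\ell}.
\end{align}

\begin{lem}\label{lem-avoid}
Every set $T$ with $|T|\leq k-1$ is avoided by a matching of size $s$ in $\hh$.
\end{lem}

\begin{proof}
Call a set a {\it piece of demand $n$} if it is disjoint from $T\cup X$ and becomes an edge of $\hh$ when any $n$ vertices of $X$ are added to it. We have
\[
|X\setminus T|=pa+k-1-|T\cap X|\geq pa+|T\setminus X|.
\]
So it suffices to find $s$ pairwise disjoint pieces of total demand at most $pa+|T\setminus X|$. They can then be completed by disjoint subsets of $X\setminus T$. Pieces are allowed to be empty. We choose one for each $Z_j$ and one for each cell.

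If $|T\cap Z_j|<k-a$, take a $(k-a)$-subset of $Z_j\setminus T$. It has demand $a$. Otherwise take the empty set, which has demand $k$ and will become a spare edge. In both cases the demand is at most $a+|T\cap Z_j|$.

Now fix a ring and omit the index $\ell$. For each $x\in\mathbb{Z}_q$ and $i\in[m]$ we define a piece $Q_{x,i}\subset V(\hg_x)\cup Y_{x,i}$ of demand $n_{x,i}$.

Suppose first that $T$ is not a cover of $\hg_x$. Take $G_1,\ldots,G_m\in\hg_x$ from Lemma \ref{lem-cell} (ii) and put
\[
n_{x,i}=\max\{\pi_i(G_i),|T\cap Y_{x,i}|\}.
\]
By \eqref{ineq-uh}, $n_{x,i}\leq g$. Let $Q_{x,i}$ consist of $G_i$ and $g-n_{x,i}$ vertices of $Y_{x,i}\setminus T$. It will become a ring edge.

Suppose next that $T$ is a cover of $\hg_x$. Then $|T\cap V(\hg_x)|\geq k-g$ by Lemma \ref{lem-cell} (i). Let $Q_{x,i}=Y_{x,i}\setminus T$ and $n_{x,i}=k-g+|T\cap Y_{x,i}|$. This piece will become a spare edge.

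In both cases
\[
\frac1m\sum_{i\in[m]}n_{x,i}\leq|T\cap V(\hg_x)|+\frac1m\sum_{i\in[m]}|T\cap Y_{x,i}|.
\]
For fixed $i$ the sets $Y_{x,i}$ are pairwise disjoint by Lemma \ref{lem-cycle} (i). Summing over $x$, we therefore find a color $i$ for which $\sum_xn_{x,i}$ is at most the number of vertices of $T$ in the ring. We take the $q$ pairwise disjoint pieces $Q_{x,i}$ of this color.

Altogether we have chosen $p+\sum_\ell q_\ell=s$ pairwise disjoint pieces, and their total demand is at most $pa+|T\setminus X|$.
\end{proof}

To bound the matching number we need one more condition. For $I\subset[L]$ and $r\geq 0$ define
\[
f(I,r)=ra+\sum_{\ell\in[L]\setminus I}\min\{w,rm_\ell\}.
\]

\begin{lem}\label{lem-nu}
Suppose that
\begin{align}\label{cond-2}
f(I,|I|+1)\geq k\quad\mbox{for all } I\subset[L]\mbox{ with }|I|<\nu(\ha).
\end{align}
Then $\nu(\hh)\leq s$. Consequently $\hh$ is resilient and $\nu(\hh)=s$.
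\end{lem}

\begin{proof}
Let $\hM$ be a matching in $\hh$. The cells and the families $\binom{Z_j}{k-a}$ are intersecting. So $\hM$ has at most one ring edge for each cell and at most one plain edge for each $Z_j$. Call the $\ell$-th ring {\it full} if $\hM$ contains $q_\ell$ of its ring edges, and let $I$ be the set of indices of the rings that are not full. Let $\hM$ contain $p-b$ plain edges, $n$ spare edges and $r$ transversal edges. Then $b\geq 0$, $r\leq\nu(\ha)$ and
\[
|\hM|\leq s-|I|-b+n+r.
\]
Suppose for contradiction that $|\hM|>s$. Then
\begin{align}\label{ineq-indirect}
n+r\geq|I|+b+1.
\end{align}

\begin{claim}\label{claim-ring}
If the $\ell$-th ring is full, then its ring edges in $\hM$ contain at least $\min\{w,rm_\ell\}$ vertices of $X$.
\end{claim}

\begin{proof}
Let these edges be $G_x\cup S_x$ with $G_x\in\hg_{\ell,x}$, and fix a color $i(x)$ for each of them.

Suppose that two different colors occur. The corresponding vectors differ in $w$ coordinates, so by Lemma \ref{lem-cycle} (ii) the union of the sets $Y_{\ell,x,i(x)}$ has at most $q_\ell g-w$ elements. The disjoint sets $S_x$ have $q_\ell g$ elements in total. At least $w$ of them must lie in $X$.

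Suppose now that all the colors equal $i$. The transversal edges of $\hM$ contain $r$ distinct vertices of $V_{\ell,i}$, and none of these lies in any $G_x$. Hence $\sum_x|P_{\ell,x,i}\setminus G_x|\geq r$, and by \eqref{ineq-uh}
\[
\sum_x|S_x\cap X|\geq m_\ell\sum_x\min\{u_\ell,|P_{\ell,x,i}\setminus G_x|\}\geq m_\ell\min\{u_\ell,r\}\geq\min\{w,rm_\ell\}.\qedhere
\]
\end{proof}

A plain or transversal edge has $a$ vertices in $X$, and a spare edge has at least $k-g$. Since $|X|=pa+k-1$, Claim \ref{claim-ring} yields
\begin{align}\label{ineq-budget}
f(I,r)+n(k-g)<k+ab.
\end{align}
Note that $k-g\geq 2k/3\geq a$. There are four cases.

\vspace{6pt}
{\noindent\bf Case 1.} $r>|I|$.
\vspace{6pt}

Here $|I|<\nu(\ha)$, so \eqref{cond-2} gives $f(I,r)\geq k+(r-|I|-1)a$. By \eqref{ineq-indirect},
\[
f(I,r)+n(k-g)\geq k+(n+r-|I|-1)a\geq k+ab,
\]
contradicting \eqref{ineq-budget}.

\vspace{6pt}
{\noindent\bf Case 2.} $r<|I|$.
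\vspace{6pt}

By \eqref{ineq-indirect} we have $n\geq b+2$. Thus $n(k-g)\geq k+ab$, contradicting \eqref{ineq-budget}.

\vspace{6pt}
{\noindent\bf Case 3.} $r=|I|\geq 1$.
\vspace{6pt}

Now $n\geq b+1$. Let $I'$ be obtained from $I$ by deleting one element. Then $|I'|+1=r\leq\nu(\ha)$, so $f(I,r)\geq f(I',r)-w\geq k-w$ by \eqref{cond-2}. Hence
\[
f(I,r)+n(k-g)\geq (k-w)+(k-g)+ab\geq k+ab,
\]
contradicting \eqref{ineq-budget} again.

\vspace{6pt}
{\noindent\bf Case 4.} $r=|I|=0$.
\vspace{6pt}

All rings are full, so the ring edges of $\hM$ contain exactly $g\sum_\ell q_\ell=|Y|$ vertices of $X\cup Y$. Since $n\geq b+1$, the plain and spare edges contain a further
\[
(p-b)a+nk\geq pa+k>|X|
\]
vertices of $X\cup Y$, which is impossible.

Thus $\nu(\hh)\leq s$. The last assertion follows from Lemma \ref{lem-avoid}.
\end{proof}

\section{The proof of the main theorem}

It remains to choose parameters that satisfy \eqref{cond-1} and \eqref{cond-2} and make \eqref{ineq-count} large. For large $s$ we shall take both $m_\ell/k$ and $q_\ell/s$ of order $\ell^{-2}$.

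\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $K$ be a sufficiently large absolute constant. If $k\leq K$, then \eqref{ineq-ex} gives $m(k,s)\geq s^k\geq(ks/K)^k$. So assume that $k>K$. Let $g$ and $w$ be as in Section 5, and recall that $w$ is an integer greater than $k/12$. We consider three ranges of $s$.

\vspace{6pt}
{\noindent\bf Case 1.} $s<12$.
\vspace{6pt}

By \eqref{ineq-el} and \eqref{ineq-ex},
\[
m(k,s)\geq k!\geq\left(\frac ke\right)^k\geq\left(\frac{ks}{12e}\right)^k.
\]

\vspace{6pt}
{\noindent\bf Case 2.} $12\leq s<k$.
\vspace{6pt}

Let $a=1$ and $L=12$, and split $k-1$ into parts $m_1,\ldots,m_{12}$ that are as equal as possible. Then $m_\ell\leq\lceil k/12\rceil\leq w$. Put $q_\ell=\lfloor s/12\rfloor\geq s/24$ and $p=s-\sum_\ell q_\ell$, so that \eqref{cond-1} holds. Let $\ha$ consist of a single one-element subset of $X$. Then \eqref{cond-2} concerns only $I=\emptyset$, and indeed $f(\emptyset,1)=a+\sum_\ell m_\ell=k$. By Lemma \ref{lem-nu}, \eqref{ineq-count} and $ks<k^2\leq 2^k$,
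\[
m(k,s)\geq\left(\frac{ks}{72}\right)^{k-1}\geq\left(\frac{ks}{144}\right)^k.
\]

\vspace{6pt}
{\noindent\bf Case 3.} $s\geq k$.
\vspace{6pt}

Let $L=\lfloor k^{1/4}\rfloor$. Starting from $k_0=k$, define for $\ell\in[L]$
\[
m_\ell=\left\lfloor\frac{k_{\ell-1}}{\ell+11}\right\rfloor,\qquad k_\ell=k_{\ell-1}-m_\ell,
\]
and put $a=k_L$. Thus $k_j=a+\sum_{\ell>j}m_\ell$ for $0\leq j\leq L$. Since $0\leq k_\ell-\frac{\ell+10}{\ell+11}k_{\ell-1}<1$, induction gives
\begin{align}\label{ineq-kl}
\frac{11k}{\ell+11}\leq k_\ell\leq\frac{11k}{\ell+11}+\ell\leq\frac{12k}{\ell+11}\qquad(0\leq\ell\leq L),
\end{align}
where the last step uses $L(L+11)\leq k$. As $k$ is large, it follows that
\begin{align}\label{ineq-ml}
\frac{k}{12}\geq m_1\geq\cdots\geq m_L\geq 1,\qquad m_\ell\leq\frac{12k}{\ell^2},\qquad 1\leq a\leq\frac{k}{\ln k}\leq g.
\end{align}
Put $q_\ell=\lfloor s/(4\ell^2)\rfloor$ and $p=s-\sum_\ell q_\ell$. From $s\geq k\geq 4L^2$ we get $q_\ell\geq s/(8\ell^2)$, and $\sum_\ell\ell^{-2}<2$ gives $p\geq s/2$. So \eqref{cond-1} holds. Let $\ha=\binom{X}{a}$.

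We now verify \eqref{cond-2}. Let $I\subset[L]$ and $|I|=j$. The sequence $(m_\ell)$ is non-increasing, so
\[
f(I,j+1)\geq(j+1)a+\sum_{\ell>j}\min\{w,(j+1)m_\ell\}.
\]
Set $\mu=k/k_j$. By \eqref{ineq-kl}, $\mu\leq(j+11)/11\leq j+1$. For $\ell>j$ we have $m_\ell\leq k_j/12$, whence $\mu m_\ell\leq k/12<w$. Therefore
\[
f(I,j+1)\geq\mu\left(a+\sum_{\ell>j}m_\ell\right)=\mu k_j=k.
\]

By Lemma \ref{lem-nu}, $\hh$ is resilient and $\nu(\hh)=s$. Moreover $|\ha|\geq(|X|/a)^a\geq p^a\geq(s/2)^a$. Now \eqref{ineq-count} gives
\[
m(k,s)\geq\left(\frac s2\right)^a\prod_{\ell\in[L]}\left(\frac{ks}{24\ell^2}\right)^{m_\ell}
\geq\left(\frac{ks}{24}\right)^k\exp\left(-a\ln k-2\sum_{\ell\in[L]}m_\ell\ln\ell\right).
\]
By \eqref{ineq-ml},
\[
a\ln k+2\sum_{\ell\in[L]}m_\ell\ln\ell\leq Ck,\qquad\mbox{where } C=1+24\sum_{\ell\geq 1}\frac{\ln\ell}{\ell^2}<\infty.
\]
Hence $m(k,s)\geq\left(e^{-C}ks/24\right)^k$.

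Taking for $c$ the smallest of the four constants obtained above proves \eqref{ineq-main}. Together with \eqref{ineq-lovasz} this gives $cks\leq m(k,s)^{1/k}\leq ks$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{EL} P. Erd\H{o}s, L. Lov\'asz, Problems and results on 3-chromatic hypergraphs and some related questions, in: Infinite and Finite Sets, North-Holland, Amsterdam, 1975, 609--627.

\bibitem{F18} P. Frankl, Resilient hypergraphs with fixed matching number, Combinatorica 38 (2018), 1079--1094.

\bibitem{FOT} P. Frankl, K. Ota, N. Tokushige, Covers in uniform intersecting families and a counterexample to a conjecture of Lov\'asz, J. Combin. Theory Ser. A 74 (1996), 33--42.

\bibitem{FW22} P. Frankl, J. Wang, A product version of the Hilton-Milner-Frankl Theorem, arXiv preprint, June 2022.

\bibitem{FW25} P. Frankl, J. Wang, On resilient hypergraphs, arXiv:2503.08406, 2025.

\bibitem{FWYZ} P. Frankl, J. Wang, Y. Yang, Y. Zhang, The maximum size of intersecting $k$-graphs with covering number $k$, arXiv:2610.37315, 2026.

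\bibitem{L75} L. Lov\'asz, On minimax theorems of combinatorics (in Hungarian), Mat. Lapok 26 (1975), 209--264.

\bibitem{Z} D. Zakharov, On the size of maximal intersecting families, Combin. Probab. Comput. 33 (2024); arXiv:2010.02541.

\end{thebibliography}

\end{document}
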